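\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Sharp rates for new Lax-Oleinik type operators]{Sharp rates of convergence of new Lax-Oleinik type operators and hyperbolicity of the Aubry set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wang and Yan proved that their Lax-Oleinik type operators for a time-periodic positive definite Lagrangian converge exponentially when the Aubry set is one hyperbolic 1-periodic orbit. For a hyperbolic orbit of any period, we show that the worst-case error has exact order $n^{r-1}e^{-\mu n}$, where $\mu$ is the smallest positive Lyapunov exponent and $r$ is the size of the largest corresponding Jordan block. If the orbit is not hyperbolic, exponential convergence fails. We extend exponential convergence, with an explicit exponent, to all locally maximal hyperbolic Aubry sets. On the circle we prove it whenever the Mather set is hyperbolic, for every rotation number. In every higher dimension, hyperbolicity of the Aubry set alone gives no rate at all.
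\end{abstract}

\maketitle

\section{Introduction}

In \cite{WY1} Wang and Yan introduced a family of Lax-Oleinik type operators (new L-O operators for short) which converges for every time-periodic positive definite Lagrangian. In \cite{WY2} they showed that the convergence is exponential if the Aubry set is one hyperbolic 1-periodic orbit. Here we find the exact rate in that theorem, show that its hyperbolicity assumption is necessary, and study how far it extends to other hyperbolic Aubry sets.

Let $M$ be a closed connected Riemannian manifold of dimension $m$. Throughout, $L:TM\times\R\to\R$ is a $C^\infty$ Lagrangian satisfying Mather's conditions:
\begin{itemize}
\item[(H1)] $L$ has period 1 in $t$;
\item[(H2)] $\partial^2_{vv}L$ is positive definite;
\item[(H3)] $L$ is superlinear in $v$, uniformly in $(x,t)$;
\item[(H4)] the Euler-Lagrange flow is complete.
\end{itemize}
We add a constant to $L$ so that its Ma\~n\'e critical value is $0$. Write $F_{t,t'}(x,y)$ for the least action of a curve on $[t,t']$ from $x$ to $y$, and put
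\[
T_tu(x)=\min_{y\in M}\big(u(y)+F_{0,t}(y,x)\big),\qquad u\in C(M,\R).
\]
The L-O semigroup $\{T_n\}_{n\in\mathbb N}$ need not converge \cite{FM}.

\begin{definition}[new L-O operator \cite{WY1}]
For $n\ge1$ and $(x,\tau)\in M\times[0,1]$, let
\[
U^u_n(x,\tau)=\tilde T^\tau_nu(x)=\min_{k\in\mathbb N,\ n\le k\le 2n}T_{\tau+k}u(x).
\]
\end{definition}

Let $h_{s,s'}$ denote the extended Peierls barrier, and let $[\tau]=\tau\bmod 1$.

\begin{theorem}[Wang and Yan \cite{WY1,WY2}]\label{thWY}
For each $u\in C(M,\R)$, the functions $U^u_n$ converge uniformly to the backward weak KAM solution $\bar u(x,\tau)=\min_y\big(u(y)+h_{0,[\tau]}(y,x)\big)$. If the Aubry set is one hyperbolic 1-periodic orbit, then $\|U^u_n-\bar u\|_\infty\le K(u)e^{-\rho n}$ for some $\rho>0$ independent of $u$.
\end{theorem}

The proof in \cite{WY2} uses a H\"older linearization. It gives an exponent $\rho<\mu/12$, where $\mu$ is the smallest positive Lyapunov exponent of the orbit. We shall study the worst-case error
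\[
\cE_n=\sup_{u\in C(M,\R)}\|U^u_n-\bar u\|_\infty .
\]

Let $\varphi:T^*M\to T^*M$ be the time-one map of the Hamiltonian flow, and let $\Lambda\subset T^*M$ be the Aubry set at time $0$. For a compact hyperbolic set $\Gamma$ of $\varphi$, put
\[
\mu(\Gamma)=-\lim_{k\to\infty}\frac1k\log\max_{z\in\Gamma}\big\|D\varphi^k|_{E^s_z}\big\|>0 .
\]
For a periodic orbit this is the smallest positive Lyapunov exponent. The set $\Gamma$ is \emph{locally maximal} if it is the largest invariant subset of one of its neighborhoods. Horseshoes and finite unions of hyperbolic periodic orbits are examples. Our main results are the following four theorems.

\begin{theorem}\label{thA}
Suppose that $\Lambda$ is hyperbolic and locally maximal. Then it has finitely many static classes $\Lambda_1,\dots,\Lambda_N$. For every
\[
0<\rho<\rho_*:=\Big(\sum_{i=1}^N\frac1{\mu(\Lambda_i)}\Big)^{-1}
\]
there is $C>0$ such that $\cE_n\le Ce^{-\rho n}$ for all $n\geq 1$. If $\Lambda$ is finite, then in addition $U^u_n-\bar u\le Ce^{-2\rho n}$ for all $u$.
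\end{theorem}

\begin{theorem}\label{thB}
{\rm(a)} Suppose that $\Lambda$ is the orbit of a hyperbolic periodic point $P$ of least period $q$. Let $\mu=\mu(\Lambda)$, and let $r$ be the largest size of a Jordan block of $D\varphi^q(P)$ whose eigenvalue has modulus $e^{-q\mu}$. Then there are a Lipschitz function $u$ and constants $c,C>0$ such that, for all large $n$,
\[
c\,n^{r-1}e^{-\mu n}\le\|U^u_n-\bar u\|_\infty\le\cE_n\le C\,n^{r-1}e^{-\mu n}.
\]

{\rm(b)} Suppose that some static class is a periodic orbit which is not hyperbolic. Then there is a Lipschitz function $u$ with $\lim_{n\to\infty}\frac1n\log\|U^u_n-\bar u\|_\infty=0$.
\end{theorem}

Thus, when the Aubry set consists of finitely many periodic orbits, the convergence is exponential for all $u$ if and only if all these orbits are hyperbolic.

A hyperbolic cantorus contains no periodic orbit, so it is never locally maximal. The next theorem covers such sets, with no arithmetic condition on the rotation number.

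\begin{theorem}\label{thC}
Let $M=\Sone$. If the Mather set is hyperbolic, then $\cE_n\le Ce^{-\rho n}$ for some $C,\rho>0$. Conversely, if $U^u_n$ converges exponentially for each $u$, then every ergodic minimizing measure has nonzero Lyapunov exponents. In particular, for a rational rotation number, exponential convergence is equivalent to hyperbolicity of the Mather set.
\end{theorem}

\begin{theorem}\label{thD}
Let $\dim M\ge2$, and let $r_n>0$ be any sequence tending to $0$. There is a $C^\infty$ Lagrangian satisfying {\rm(H1)--(H4)} whose Aubry set is hyperbolic, whose Mather set is one hyperbolic 1-periodic orbit, and for which the initial datum $u\equiv0$ gives
\[
\|U^u_n-\bar u\|_\infty\ge r_n\quad\text{for all large }n.
\]
\end{theorem}

So hyperbolicity of the Aubry set forces exponential convergence exactly when $\dim M=1$.

We leave two questions open. First, the exponent $\rho_*$ is optimal for $N=1$ by Theorem \ref{thB}, but for $N\ge2$ we only show that it is optimal up to a factor $2$ (Example \ref{ex}). Second, Theorem \ref{thC} does not decide the case of an irrational Mather set which has nonzero exponents but is not uniformly hyperbolic.

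The closest earlier results are as follows.

\vskip0.1cm
\noindent I. \emph{Time-periodic systems.} S\'anchez-Morgado \cite{SM} proved that $T_tu$ converges exponentially to a time-periodic solution when $M$ is a torus and the Aubry set is a finite union of hyperbolic periodic orbits. His exponent also depends on a H\"older linearization. Wang \cite{W} obtained a related result on closed manifolds. These results are upper bounds, and they concern finite Aubry sets. Remark \ref{rem} gives the optimal exponent for $T_n$ in the case of finitely many 1-periodic orbits.

\vskip0.1cm
\noindent II. \emph{Time-independent systems.} Iturriaga and S\'anchez-Morgado \cite{IS} proved exponential convergence for finitely many hyperbolic fixed points, with a converse for mechanical Lagrangians. A nonconstant periodic orbit of an autonomous flow has a neutral direction, so it is not hyperbolic for $\varphi$. For finitely many such orbits, hyperbolic in their energy level, Chen and Zhu \cite{CZ} showed that the optimal rate is $1/t$, as the example in \cite{WY2} had suggested. Ni \cite{Ni} found sharp rates for the vanishing discount problem in the same setting. He also obtained arbitrarily slow rates for that problem at a degenerate equilibrium.

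\vskip0.1cm
We borrow several ideas from these papers. Estimating $\bar u-U^u_n$ at a point where a minimizer is close to the Aubry set is the method of \cite{IS,WY2,SM}. The bound on the time that a minimizer spends away from the Aubry set is used in \cite{SM}. Long passages near periodic orbits are shortened in \cite{SM,Ni}.

Section 2 collects background and three lemmas. Theorems \ref{thA}--\ref{thC} are proved in Section 3. Section 4 contains the examples, including the proof of Theorem \ref{thD}.

\section{Preliminaries}

The letters $C,c$ denote positive constants that do not depend on times, points or initial data. Differences of nearby points are taken in a fixed finite atlas. For integers $k,n\ge1$ put
\[
A_k=F_{0,k},\qquad \Phi=\inf_{k\ge1}A_k,\qquad h=h_{0,0}=\liminf_{k\to\infty}A_k,\qquad \cF_n=\min_{n\le k\le2n}A_k .
\]
A \emph{minimizing segment} is an orbit segment $z_j=(x_j,\xi_j)=\varphi^j(z_0)$, $0\le j\le k$, whose underlying curve realizes $A_k(x_0,x_k)$. Let $\cM\subset\cA\subset M$ be the projected Mather and Aubry sets at time $0$. We use the following standard facts \cite{Mat,B02,B08,CIS}.

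\begin{itemize}
\item[(P1)] The $A_k$ are uniformly bounded, uniformly Lipschitz and uniformly semiconcave on $M\times M$. Minimizing segments lie in a fixed compact set, and $(-\xi_0,\xi_k)$ is a superdifferential of $A_k$ at $(x_0,x_k)$.

\item[(P2)] We have $\Phi(x,x)\ge0$, and $\cA=\{\Phi(x,x)=0\}=\{h(x,x)=0\}$. A sum of terms $A_k$ and $h$ along a chain of points from $x$ to $y$ is at least $\Phi(x,y)$. It is at least $h(x,y)$ if one of the terms is $h$ or one of the points is in $\cA$. Moreover, $h(x,y)=\min_{a\in\cM}\big(h(x,a)+h(a,y)\big)$.

\item[(P3)] For all $x,y$ there is a minimizing forward orbit with $x_0=x$ and $h(x,y)=A_j(x,x_j)+h(x_j,y)$ for all $j\geq1$. There is also a minimizing backward orbit with $y_0=y$ and $h(x,y)=h(x,y_{-j})+A_j(y_{-j},y)$. We call these \emph{calibrated rays} for $h(x,y)$.

\item[(P4)] The set $\Lambda=\{(a,\xi_a):a\in\cA\}$ is a compact invariant Lipschitz graph, so $\varphi$ induces a bi-Lipschitz map $f:\cA\to\cA$. Its orbits are minimizing, and $A_k(a,f^ka)+h(f^ka,a)=0$. The \emph{static classes}, defined by the relation $h(a,b)+h(b,a)=0$, are closed and invariant.
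\end{itemize}
We identify subsets of $\cA$ with their lifts to $\Lambda$ when convenient.

Let $C_{\rm Lip}$ be a common Lipschitz constant of the $A_k$, and put $u_y=C_{\rm Lip}\,d(y,\cdot)$.

\begin{lemma}\label{le1}
For every $u$ we have $\min(\cF_n-h)\le U^u_n-\bar u\le\max(\cF_n-h)$. For $u=u_y$ we have $(U^u_n-\bar u)(x,0)=(\cF_n-h)(y,x)$. Hence $\cE_n=\|\cF_n-h\|_\infty$.
\end{lemma}

\begin{proof}
At $\tau=0$ both statements follow from $U^u_n(x,0)=\min_{y'}\big(u(y')+\cF_n(y',x)\big)$ and the formula for $\bar u$. The values at time $\tau$ are obtained by applying $T_\tau$, which is monotone and commutes with the addition of constants.
\end{proof}

By a \emph{subsolution} we mean a Lipschitz function $w$ with $w(y)-w(x)\le A_1(x,y)$ for all $x,y$. Examples are $h(a,\cdot)$ and $-h(\cdot,a)$. The reduced actions
\[
A^w_k(x,y)=A_k(x,y)+w(x)-w(y),\qquad h^w(x,y)=h(x,y)+w(x)-w(y)
\]
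are nonnegative and uniformly bounded. By (P4), $A_k^w(a,f^ka)=0$ for $a\in\cA$, and $h^w(a,b)=0$ if $a,b$ are in the same static class.

We shall use an elementary fact. If $\Psi\ge0$ on a ball of fixed radius about $x$, and $\zeta$ lies in a fixed bounded set, then
\begin{equation}\label{elem}
\Psi(y)\le\Psi(x)+\langle\zeta,y-x\rangle+C|y-x|^2\ \text{ on the ball}\quad\Longrightarrow\quad|\zeta|^2\le C'\Psi(x).
\end{equation}
To see this, take $y=x-c\zeta$ with $c$ small.

\begin{lemma}\label{le2}
There is $C$ such that the following hold for all subsolutions $w$, all $a\in\cA$ and all $k\ge1$.
\begin{itemize}
\item[(1)] $A^w_k(x,y)\le C\big(d(x,a)^2+d(y,f^ka)^2\big)$.
\item[(2)] $h(x,a)+h(a,x)\le Cd(x,a)^2$.
\item[(3)] A minimizing segment with $x_0=a$ satisfies $|\xi_0-\xi_a|^2\le CA^w_k(a,x_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $w(fa)-A_1(x,fa)\le w(x)\le w(f^{-1}a)+A_1(f^{-1}a,x)$, with equalities at $x=a$. By (P1),
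\begin{equation}\label{c11}
|w(x)-w(a)-\langle\xi_a,x-a\rangle|\le C|x-a|^2 .
\end{equation}
Combine this, at $a$ and at $f^ka$, with the semiconcavity of $A_k$ at $(a,f^ka)$. The linear terms cancel, which gives (1). The left side of (2) is at most $A^w_1(x,fa)+A^w_1(f^{-1}a,x)$, so (2) follows from (1). For (3), apply \eqref{elem} at $a$ to $\Psi=A^w_k(\cdot,x_k)$, with $\zeta=\xi_a-\xi_0$.
\end{proof}

By (P2) and Lemma \ref{le2}(2), every minimizing segment satisfies
\begin{equation}\label{insert}
h(x_0,x_k)\le A_k(x_0,x_k)+C\min_{0\le j\le k}d(x_j,\cA)^2 .
\end{equation}

\begin{lemma}\label{le3}
Let $W$ be a neighborhood of $\Lambda$.
\begin{itemize}
\item[(1)] There is $\eta>0$ such that every minimizing segment with $A_k(x_0,x_k)+h(x_k,x_0)<\eta$ lies in $W$.
\item[(2)] The number of indices $j$ with $z_j\notin W$ is bounded uniformly over all minimizing segments.
\item[(3)] Any two points of a static class are joined by $\delta$-pseudo-orbits in $\Lambda$ of positive length, for every $\delta>0$.
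\end{itemize}
\end{lemma}

\begin{proof}
Put $D(x,y)=A_1(x,y)+\Phi(y,x)\ge0$. Suppose that a minimizing segment $z_0,z_1$ has $D(x_0,x_1)=0$. By (P2), $x_0\in\cA$ and $\Phi(x_1,x_0)=h(x_1,x_0)$. So $A^w_1(x_0,x_1)=0$ for $w=-h(\cdot,x_0)$, and Lemma \ref{le2}(3) gives $z_0,z_1\in\Lambda$. By compactness there is $\eta>0$ such that $D(x_0,x_1)<\eta$ implies $z_0,z_1\in W$. Along any minimizing segment, $D(x_j,x_{j+1})\le A_k(x_0,x_k)+h(x_k,x_0)$. This proves (1).

For (2), fix $w$ and call $j$ bad if $D(x_j,x_{j+1})\ge\eta$. If $j$ is bad, $j'\ge j+2$ and $d(x_j,x_{j'})\le\delta$, then
\[
A^w_{j'-j}(x_j,x_{j'})\ge D(x_j,x_{j+1})-C\delta\ge\eta/2,
\]
provided $\delta$ is small. The reduced action is nonnegative, additive along the segment, and bounded. So a set of diameter $\delta$ contains $x_j$ for only boundedly many bad $j$. Now cover $M$ by finitely many such sets.

For (3), let $a,b$ be in one class and take minimizing segments with $A_k(a,b)\to h(a,b)$. By (1) they lie in arbitrarily small neighborhoods of the graph $\Lambda$. Replace their points by nearby points of $\Lambda$, using $(a,\xi_a)$ and $(b,\xi_b)$ at the ends.
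\end{proof}

By (3), the static classes of a finite Aubry set are its periodic orbits.

Finally we recall three facts about a compact hyperbolic set $\Gamma$ \cite[\S6.4 and \S\S18.1--18.3]{KH}. Since $\varphi$ is symplectic, $E^u$ is dual to $E^s$. So both bundles have rank $m$, and $\mu(\Gamma)$ is also the rate at which $\varphi^{-1}$ contracts $E^u$.
\begin{itemize}
\item[(K1)] For $0<\nu<\mu(\Gamma)$ there are $\ep_0,C>0$ with the following property. If $z'\in\Gamma$ and $d(\varphi^jz,\varphi^jz')\le\ep_0$ for $s\le j\le t$, then $d(\varphi^jz,\varphi^jz')\le Ce^{-\nu\min(j-s,t-j)}$ for these $j$.
\item[(K2)] For small $\delta$, a $\delta$-pseudo-orbit near $\Gamma$ is $C\delta$-shadowed by an orbit, which is periodic if the pseudo-orbit is. If $\Gamma$ is locally maximal, this orbit can be taken in $\Gamma$.
\item[(K3)] If $\Gamma$ is locally maximal and has dense periodic points, it is a finite disjoint union of compact transitive locally maximal sets.
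\end{itemize}

\section{Proofs of the main results}

\subsection{Locally maximal Aubry sets}

Let $\Lambda$ be hyperbolic and locally maximal. By Lemma \ref{le3}(3) and (K2), periodic points are dense in $\Lambda$. Let $\Lambda_1,\dots,\Lambda_N$ be the transitive pieces given by (K3), and let $\cA_i$ be their projections. Each piece lies in one static class, because the classes are closed and invariant. By Lemma \ref{le3}(3), different pieces lie in different classes. So the $\Lambda_i$ are the static classes.

Given $0<\rho<\rho_*$, choose $0<\nu_i<\mu(\Lambda_i)$ with $\sum_i1/\nu_i=1/\rho$. Fix a subsolution $w$.

\begin{lemma}\label{le4}
There are $N_0\in\mathbb N$ and $\eta_0,C>0$ with the following properties.
\begin{itemize}
\item[(1)] For $a,b\in\cA_i$ and each integer $\ell\ge1$, there is an integer $t\in[2\ell,2\ell+N_0]$ such that
\[
A^w_t(x,y)\le C\big(d(x,a)^2+d(y,b)^2+e^{-2\nu_i\ell}\big)\quad\text{for all }x,y.
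\]
\item[(2)] Let a minimizing segment satisfy $A_k(x_0,x_k)\le h(x_0,x_k)+\eta_0$. Then there are disjoint, possibly empty, intervals $I_i=[s_i,t_i]$, $1\le i\le N$, which contain all but $N_0$ of the indices $0,\dots,k$ and satisfy
\[
d(z_j,\Lambda_i)\le Ce^{-\nu_i\min(j-s_i,\,t_i-j)},\qquad j\in I_i .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) Fix $\delta$ so that $\delta$-pseudo-orbits in $\Lambda_i$ are $\ep_0$-shadowed in $\Lambda_i$. By transitivity and compactness, any two points of $\Lambda_i$ are joined by a $\delta$-pseudo-orbit of at most $N_0$ steps. Follow the orbit of $a$ from time $-\infty$ to time $\ell$, pass in this way to $f^{-\ell}b$, and then follow the orbit of $b$. This pseudo-orbit is at $b$ at a time $t\in[2\ell,2\ell+N_0]$. By (K2) and (K1) there is $a'\in\cA_i$ with
\[
d(a',a)+d(f^ta',b)\le Ce^{-\nu_i\ell}.
\]
Apply Lemma \ref{le2}(1) at $a'$.

(2) Choose disjoint neighborhoods $W_i$ of the $\Lambda_i$ such that $\varphi(W_i)\cap W_{i'}=\emptyset$ for $i\ne i'$, and such that orbit segments in $W_i$ are $\ep_0$-shadowed in $\Lambda_i$. Let $\eta$ be given by Lemma \ref{le3}(1) for $\bigcup W_i$, and put $\eta_0=\eta/2$. Choose smaller neighborhoods $W'_i$ such that $h(x,y)+h(y,x)<\eta_0$ for all $x,y$ in the projection of $W_i'$.

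Let $s_i$ and $t_i$ be the first and last times at which the segment is in $W'_i$, if there are any. Suppose $s_i<t_i$. By (P2),
\[
h(x_0,x_k)\le A_k(x_0,x_k)-A_{t_i-s_i}(x_{s_i},x_{t_i})+h(x_{s_i},x_{t_i}).
\]
Hence $A_{t_i-s_i}(x_{s_i},x_{t_i})+h(x_{t_i},x_{s_i})<\eta$. So during $I_i$ the segment stays in $\bigcup W_{i'}$, and therefore in $W_i$. It follows that the $I_i$ are disjoint, and (K1) gives the estimate. At the remaining indices the segment is outside $\bigcup W'_i$, so Lemma \ref{le3}(2) bounds their number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
By Lemma \ref{le1}, it suffices to bound $h-\cF_n$ and $\cF_n-h$ from above for large $n$.

\vskip0.1cm
Step 1. Let $k\ge n$ and $A_k(x,y)\le h(x,y)$. Apply Lemma \ref{le4}(2) to a minimizing segment from $x$ to $y$. The lengths of the $I_i$ add up to at least $k-N_0-N$, so some $i$ satisfies $\nu_i(t_i-s_i)\ge\rho(k-N_0-N)$. In the middle of this interval, $d(x_j,\cA)^2\le Ce^{-\rho k}$. By \eqref{insert},
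\begin{equation}\label{low}
h-A_k\le Ce^{-\rho k},\qquad\text{and so}\qquad h-\cF_n\le Ce^{-\rho n}.
\end{equation}

\vskip0.1cm
Step 2. Given $x,y$, choose $k>2n$ with $A_k(x,y)\le h(x,y)+e^{-2\rho n}$, and apply Lemma \ref{le4}(2) again. Put $\ell_i=\lfloor\rho n/(2\nu_i)\rfloor-N_0-1$, so that
\begin{equation}\label{budget}
N_0+\sum_i(4\ell_i+N_0+1)\le2n .
\end{equation}
Call $I_i$ long if $t_i-s_i>4\ell_i+N_0$. Since $k>2n$, at least one interval is long.

For a long interval, the points $x_{s_i+\ell_i}$ and $x_{t_i-\ell_i}$ are within $Ce^{-\nu_i\ell_i}$ of $\cA_i$. Replace the part between them by the connection of Lemma \ref{le4}(1), with $\ell=\ell_i$. The removed part has nonnegative reduced action. The new part has reduced action at most $Ce^{-2\nu_i\ell_i}\le Ce^{-\rho n}$.

After these replacements the total time $k'$ is at most $2n$, by \eqref{budget}. If $k'<n$, use a larger $\ell$ in one of the connections, so that $n\le k'\le n+N_0+1$. This does not increase the bound on the cost. Thus
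\[
\cF_n(x,y)\le A_{k'}(x,y)\le A_k(x,y)+Ce^{-\rho n}\le h(x,y)+C'e^{-\rho n}.
\]

Now let $\Lambda$ be finite, and take $N_0$ larger than all the periods. In place of Lemma \ref{le4}(1), use Lemma \ref{le2}(1) with any $t\ge1$ such that $f^ta=b$. A connection then needs at most $N_0$ steps, and it can be prolonged by whole periods. So Step 2 works with $2\ell_i$ in place of $4\ell_i$ and with $\ell_i=\lfloor\rho n/\nu_i\rfloor-N_0-1$. This gives $\cF_n-h\le Ce^{-2\rho n}$.
\end{proof}

\begin{remark}\label{rem}
If $\Lambda$ consists of finitely many hyperbolic fixed points of $\varphi$, a connection can have any length. Step 2 then produces a curve of any prescribed large duration $k$, at cost $Ce^{-\rho k}$. With \eqref{low}, this gives
\[
\|T_ku-\bar u(\cdot,0)\|_\infty\le Ce^{-\rho k}
\]
for every $\rho<\rho_*$, on any closed manifold and with $C$ independent of $u$. By Example \ref{ex}, the exponent $\rho_*$ in this estimate is optimal for every $N$.
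\end{remark}

\subsection{One periodic orbit}

Let $P=(p,\xi_p)\in\Lambda$ have least period $q$, and put
\[
u^-=h(p,\cdot),\qquad u^+=-h(\cdot,p),\qquad B=u^--u^+\ge0 .
\]
The zero set of $B$ is the static class of $p$.

\begin{proof}[Proof of Theorem \ref{thB}{\rm(a)}]
Here $h(x,y)=u^-(y)-u^+(x)$. Put $\psi=\varphi^q$, $\sigma_k=(1+k)^{r-1}e^{-q\mu k}$ and $G_k=h-A_{qk}$.

\vskip0.1cm
Step 1. Near $p$ the functions $u^\pm$ are smooth, and the graphs of $du^-$ and $du^+$ are the local unstable and stable manifolds of $P$. This is known (compare \cite{B07,SM}), and we include the argument.

Let $x$ be near $p$, and let $(x,\xi)$ be the endpoint of a backward calibrated ray for $h(p,x)$. Along the ray, $A_j(x_{-j},x)+h(x,x_{-j})\le B(x)$. By Lemma \ref{le3}(1) the ray stays near $\Lambda$, so $(x,\xi)\in W^u_{\rm loc}(P)$. Also, $\xi$ is a superdifferential of the semiconcave function $u^-$ at $x$. With \eqref{c11} this gives
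\[
\langle\xi_p-\xi,y-x\rangle\le C\big(|y-x|^2+|x-p|^2\big)\quad\text{for $y$ near $p$},
\]
and hence $|\xi-\xi_p|\le C|x-p|$. Therefore $E^u_P$ projects onto $T_pM$, and $W^u_{\rm loc}(P)$ is the graph of a smooth 1-form near $p$. This form equals $du^-$ almost everywhere, hence everywhere near $p$. The argument for $u^+$ is symmetric.

\vskip0.1cm
Step 2. Since $E^s_P$ and $E^u_P$ are transverse, $Q=D^2B(p)$ is invertible, and
\[
\alpha=\xi-du^-(x),\qquad\beta=\xi-du^+(x)
\]
are smooth coordinates near $P$. The manifolds $\{\alpha=0\}$ and $\{\beta=0\}$ are locally invariant. Hence
\[
\alpha\circ\psi=(S+R)\alpha,\qquad\beta\circ\psi^{-1}=(S'+R')\beta,\qquad\|R\|+\|R'\|\le C(|\alpha|+|\beta|),
\]
where $S$ and $S'$ are conjugate to $D\psi|_{E^s_P}$ and $D\psi^{-1}|_{E^u_P}$. In particular, $\|S^k\|\le C\sigma_k$.

We claim that for small $\ep$, for $k\ge k_0(\ep)$ and for $|x-p|,|y-p|\le\ep$,
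\begin{equation}\label{asym}
\big|G_k(x,y)-\langle S^kQ(x-p),y-p\rangle\big|\le C\ep^3\sigma_k ,
\end{equation}
with $C$ independent of $\ep$.

By Lemma \ref{le2}, $A_{qk}(x,y)+h(y,x)\le C\ep^2$. So a minimizing segment of length $qk$ from $x$ to $y$ stays near $\Lambda$, and its points $z_{qj}$ stay near $P$. Let $(\alpha_j,\beta_j)$ be their coordinates. Using norms in which $S$ and $S'$ are contractions, we find $\theta<1$ with
\[
|\alpha_j|\le C\theta^j|\alpha_0|,\qquad|\beta_j|\le C\theta^{k-j}|\beta_k| .
\]
Since $\alpha_0=\beta_0-dB(x)$ and $\beta_k=\alpha_k+dB(y)$, for $k\ge k_0(\ep)$ we get
\[
|\alpha_0|+|\beta_k|\le C\ep,\qquad\alpha_0=-Q(x-p)+O(\ep^2).
\]
Next we have
\begin{equation}\label{voc}
\alpha_j=S^j\alpha_0+\sum_{i<j}S^{j-1-i}R_i\alpha_i,\qquad\|R_i\|\le C\ep\,\theta^{\min(i,k-i)}.
\end{equation}
For $i<j\le k$,
\[
\sigma_{j-1-i}\,\sigma_i\le C\sigma_j\big(1+\min(i,k-i)\big)^{r-1}.
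\]
So $\Theta=\max_j|\alpha_j|/\sigma_j$ satisfies $\Theta\le C\ep+C\ep\Theta$, which gives $\Theta\le C\ep$ for small $\ep$. Returning to \eqref{voc}, we obtain
\[
\alpha_k=-S^kQ(x-p)+O(\ep^2\sigma_k).
\]
By (P1), $\partial_yG_k(x,y)=du^-(y)-\xi_{qk}=-\alpha_k$ wherever the Lipschitz function $G_k(x,\cdot)$ is differentiable. Thus \eqref{asym} follows by integration, once we know that $G_k(x,p)=o(\sigma_k)$ uniformly in $x$.

To see this, note that $-G_k(x,p)=A^w_{qk}(x,p)\ge0$ for $w=u^+$. Follow the forward calibrated ray for $h(x,p)$ during $q(k-1)$ steps, to a point $x'$. This ray has zero reduced action and lies on the stable manifold. So Lemma \ref{le2}(1) gives
\[
A^w_{qk}(x,p)\le A^w_q(x',p)\le C|x'-p|^2\le Ce^{-3q\mu k/2}.
\]
This proves \eqref{asym}.

\vskip0.1cm
Step 3. By the real Jordan form of $S$, there is a unit vector $v$ with $|S^kQv|\ge c\sigma_k$ for all $k$. Fix a small $\ep$ and put $x=p+\ep v$. For $k=\lceil n/q\rceil$ and $y=p+\ep S^kQv/|S^kQv|$, \eqref{asym} gives
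\[
(h-\cF_n)(x,y)\ge G_k(x,y)\ge(c\ep^2-C\ep^3)\sigma_k\ge c'n^{r-1}e^{-\mu n}
\]
for all large $n$. This is the lower bound, with $u=u_x$.

For the upper bound, let $x,y$ be arbitrary, and let $k\ge n$ satisfy $A_k(x,y)\le h(x,y)$. By Lemma \ref{le4}(2), a minimizing segment has indices $j\le C$ and $j+qk'\ge k-C$ at which its base point is within $\ep$ of $p$. By (P2) and \eqref{asym},
\[
h(x,y)-A_k(x,y)\le G_{k'}(x_j,x_{j+qk'})\le C\sigma_{k'}\le Cn^{r-1}e^{-\mu n}.
\]
Finally, $\cF_n-h\le Ce^{-3\mu n/2}$ by the last assertion of Theorem \ref{thA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}{\rm(b)}]
Let the static class be the orbit of $P$, and let $\gamma$ be its underlying $q$-periodic curve.

\vskip0.1cm
Step 1. We show that $B$ is degenerate at $p$. The map $D\varphi^q(P)$ has an eigenvalue of modulus $1$. The eigenvector is not vertical, because the minimizing curve $\gamma$ has no conjugate points. Its real or imaginary part therefore gives a Jacobi field $J$ along $\gamma$, bounded together with its derivative, with $J(0)\ne0$.

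For a positive multiple $T$ of $q$, put $\chi(t)=1-|t|/T$ and consider the curve
\[
t\mapsto\exp_{\gamma(t)}\big(\ep\chi(t)J(t)\big),\qquad|t|\le T .
\]
It runs from $p$ through $x_\ep=\exp_p(\ep J(0))$ and back to $p$. At $\ep=0$ its action and first variation vanish. By the Jacobi equation and an integration by parts, its second variation is
\[
\int_{-T}^T\dot\chi^2\,\partial^2_{vv}L(J,J)\,dt\le C/T.
\]
So its action is at most $C(\ep^2/T+T\ep^3)$. Taking $T$ of order $\ep^{-1/2}$ and using (P2), we get
\begin{equation}\label{flat}
B(x_\ep)\le C\ep^{5/2}.
\end{equation}

\vskip0.1cm
Step 2. Take $u=u_p$. If the assertion fails, there is $\rho>0$ such that $\cF_n(p,\cdot)\le h(p,\cdot)+e^{-\rho n}$ for infinitely many $n$. For such an $n$, put $\ep=e^{-2\rho n/5}$. By \eqref{flat}, some $k\le2n$ satisfies
\begin{equation}\label{loop}
A_k(p,x_\ep)+h(x_\ep,p)\le C\ep^{5/2}.
\end{equation}
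Let $z_0,\dots,z_k$ be a minimizing segment from $p$ to $x_\ep$. Let $z'_k,z_{k+1},z_{k+2},\dots$ be a forward calibrated ray for $h(x_\ep,p)$. Apply Lemma \ref{le2}(3) with $w=u^+$, and apply \eqref{elem} at $x_\ep$ to
\[
\Psi(y)=A_k(p,y)+A_1(y,x_{k+1})+h(x_{k+1},p).
\]
This gives
\[
d(z_0,P)+d(z_k,z'_k)\le C\ep^{5/4}.
\]
By \eqref{loop} and Lemma \ref{le3}(1), all the $z_j$ are close to $\Lambda$. By \eqref{loop} and (P2), $B(x_j)\le C\ep^{5/2}$ for all $j$. So the $z_j$ are close to the orbit of $P$ and follow it cyclically. Thus $\zeta_j=z_j-\varphi^jP$ tends to $0$ as $n\to\infty$, uniformly in $j\ge0$, and
\[
\zeta_{j+1}=D\varphi(\varphi^jP)\zeta_j+g_j,\qquad|g_j|\le o(1)|\zeta_j|+C\ep^{5/4}\mathbf 1_{\{j=k\}}.
\]

Split $\zeta_j$ into its center-stable and unstable components. Fix $0<\kappa<\rho/20$ such that $2\kappa$ is smaller than every positive Lyapunov exponent of the orbit. Since $(\zeta_j)$ is bounded, variation of constants gives
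\[
|\zeta^{cs}_j|\le C\Big(e^{\kappa j/2}|\zeta_0|+\sum_{i<j}e^{\kappa(j-i)/2}|g_i|\Big),\qquad
|\zeta^u_j|\le C\sum_{i\ge j}e^{-2\kappa(i-j)}|g_i| .
\]
So $Z=\sup_je^{-\kappa j}|\zeta_j|$ satisfies $Z\le C\ep^{5/4}+o(1)Z$. Therefore
\[
c\,\ep\le|\zeta_k|\le Ce^{2\kappa n}\ep^{5/4}=C\ep\,e^{(2\kappa-\rho/10)n},
\]
which is impossible for large $n$.
\end{proof}

\subsection{The circle}

Let $M=\Sone$. We use the following facts from Aubry-Mather theory \cite{Ban,B05}. The difference of two lifted minimizing curves changes sign at most once. The map $f$ preserves the cyclic order, and all Aubry curves have the same rotation number $\omega$. If $\omega$ is irrational, then $\cM$ is minimal and uniquely ergodic. If $\omega$ is rational with denominator $q$, then $\cM=\{a\in\cA:f^qa=a\}$.

By a \emph{Mather curve} we mean the underlying curve of an orbit in the Mather set. Two curves \emph{meet} if they agree at some real time. The barrier $h_{[t],[t]}$ vanishes on the diagonal along Mather curves. Hence
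\begin{equation}\label{meet}
h(x,y)\le A_k(x,y)\quad\text{if a minimizer for $A_k(x,y)$ meets a Mather curve.}
\end{equation}
Mather curves are calibrated by every weak KAM solution. So a calibrated ray that meets a Mather curve coincides with it. Otherwise, by switching from one to the other, we would obtain a minimizer with a corner.

\begin{proof}[Proof of Theorem \ref{thC}]
Step 1. Let $\omega$ be irrational. Let $\cN=\cN(\delta)$ be the largest number of points of $\cM$ with mutual distances at least $\delta$. Without using hyperbolicity, we show that
\begin{equation}\label{cover}
\cE_n\le C\cN(\delta)\,\delta^2\qquad\text{if }n\ge3\cN(\delta).
\end{equation}

At most $\cN$ gaps of $\cM$ have length at least $\delta$. A curve that meets no Mather curve lies, at integer times, in the successive iterates of one gap. These iterates are distinct, so the curve is within $\delta$ of $\cM$ at one of any $\cN+1$ consecutive integer times. With \eqref{insert} and \eqref{meet}, this gives $h-\cF_n\le C\delta^2$.

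For the other inequality, write $h(x,y)=h(x,a)+h(a,y)$ with $a\in\cM$. By the same observation, a forward calibrated ray for $h(x,a)$ reaches, in at most $\cN$ steps, a point $x'$ within $\delta$ of some $b\in\cM$. Likewise, a backward calibrated ray for $h(a,y)$ reaches a point $y'$ within $\delta$ of some $b'\in\cM$. Fix a subsolution $w$. Since $w(y')-w(x')\le h(x',a)+h(a,y')$, it suffices to find $t\in[n,n+\cN]$ with $A^w_t(x',y')\le C\cN\delta^2$.

Put $a_0=f^nb$, so that $A^w_n(x',a_0)\le C\delta^2$. By minimality there is $T\ge0$ with $d(f^{T+1}a_0,b')\le\delta$. Partition $\cM$ into at most $\cN$ cells of diameter at most $2\delta$. Given $a_i$, let $a_i^*$ be the last of the points $a_0,fa_0,\dots,f^Ta_0$ that lies in the cell of $a_i$. If $a^*_i\ne f^Ta_0$, put $a_{i+1}=fa^*_i$. Otherwise put $a_{i+1}=y'$ and stop. No cell is used twice, so there are at most $\cN$ steps. By Lemma \ref{le2}(1) at $a_i^*$, each step has $A^w_1(a_i,a_{i+1})\le C\delta^2$. This proves \eqref{cover}.

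Now let the Mather set be hyperbolic. We bound $\cN$ by an expansiveness argument, in the spirit of the proofs that hyperbolic cantori have dimension zero \cite{Mac,Fat}. Take $\cN\geq 2$ points of $\cM$ with mutual distances at least $\delta$, and consider the arcs between consecutive points. By (K1) and the Lipschitz graph property, there is $\ep_1>0$ such that each arc has an iterate of length at least $\ep_1$ at some time $|j|\le C\log(1/\delta)$. For fixed $j$ the iterated arcs have disjoint interiors, so at most $1/\ep_1$ of them are that long. Hence $\cN(\delta)\le C_1\log(1/\delta)$ for small $\delta$. Taking $\delta=e^{-n/(3C_1)}$ in \eqref{cover} gives exponential convergence.

\vskip0.1cm
Step 2. Let $\omega$ be rational with denominator $q$, and let the Mather set be hyperbolic. It is then finite. Fix $\nu$ as in (K1). Let $W$ be a neighborhood of the Mather set in which orbit segments stay $\ep_0$-close to one periodic orbit.

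Call a minimizing curve \emph{free} if it meets no Mather curve in the interior of its time interval. We claim that a free curve is outside $W$ at only boundedly many integer times. Its lift $\tilde\gamma$ lies between two neighboring lifted Mather curves, so $\tilde\gamma(t)-\omega t$ has bounded oscillation. The function
\[
g(t)=\tilde\gamma(t+q)-q\omega-\tilde\gamma(t)
\]
changes sign at most once, so $\sum_j|g(j)|\le C$ by telescoping. By compactness, $z_j\in W$ as soon as $|g(j)|$ and $d(z_j,\Lambda)$ are small enough. The claim now follows from Lemma \ref{le3}(2).

A free minimizer of duration $k$ therefore stays in $W$ for at least $ck-1$ consecutive steps. By (K1), \eqref{insert} and \eqref{meet}, we get $h-\cF_n\le Ce^{-cn}$.

For the other inequality, take a minimizer with $k>2n$ and $A_k(x,y)\le h(x,y)+e^{-n}$. Regard the Mather orbits as disjoint closed curves in $M\times\Sone$. Consider the first of them that the minimizer meets, if there is one. Replace the part between its first and last meetings with that orbit by an arc of the orbit of duration less than $q$, shifting the rest by an integer time. Continue in the same way from the last meeting, with the other orbits. Since Mather curves are calibrated, the action does not increase.

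The new curve consists of boundedly many short Mather arcs and free minimizers. Apart from a bounded time, it thus consists of boundedly many orbit segments in $W$. Put $\ell=\lfloor cn\rfloor$ with $c$ small. As in the finite case of Theorem \ref{thA}, shorten each of these segments to duration at most $2\ell+q$, at total cost $Ce^{-2\nu\ell}$. The duration is now at most $n$. Since $k>2n$, at least one replacement of either kind has been made. There we can add whole periods, with the same bound on the cost, until the duration lies in $[n,2n]$. Hence $\cF_n-h\le Ce^{-c'n}$.

\vskip0.1cm
Step 3. Suppose that the convergence is exponential for each $u$, and that some ergodic minimizing measure has zero exponents. Its support $\Gamma$ is uniquely ergodic. So $\frac1j\log\|D\varphi^{\pm j}\|\to0$ uniformly on $\Gamma$, by the uniform upper bound in the subadditive ergodic theorem for uniquely ergodic systems \cite{Fur}. Passing to a high iterate, we see that for each $\kappa>0$ there are $c,C>0$ with
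\begin{equation}\label{subexp}
d(\varphi^jz,\varphi^jz')\le Ce^{\kappa|j|}d(z,z')\qquad\text{if }z'\in\Gamma,\ d(z,z')\le ce^{-\kappa|j|}.
\end{equation}

Fix $P=(p,\xi_p)\in\Gamma$, let $\rho$ be an exponent of convergence for $u_p$, and take $\kappa=\rho/8$. Let $b$ be in the static class of $p$. Then $A^w_k(p,b)\le Ce^{-\rho n}$ for some $k\in[n,2n]$. By Lemma \ref{le2}(3) and \eqref{subexp}, for large $n$,
\begin{equation}\label{close}
d(b,f^kp)\le\delta_n:=Ce^{-\rho n/4}.
\end{equation}
Letting $n\to\infty$, we see that the static class of $p$ is $\Gamma$. If $\Gamma$ is periodic, this contradicts Theorem \ref{thB}(b).

Otherwise $\omega$ is irrational, and \eqref{close} gives $\cN(3\delta_n)\le n+1$. So $\cM$ has a gap, and one of the first $n+2$ iterates of this gap is shorter than $3\delta_n$. By \eqref{subexp} in negative time, the endpoints of the gap are within $Ce^{\kappa n}\delta_n$ of each other. This bound tends to $0$, a contradiction.

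Finally, for rational $\omega$, nonzero exponents mean that every point of the Mather set is a hyperbolic fixed point of $\varphi^q$. The compact Mather set is then finite and hyperbolic.
\end{proof}

\section{Examples}

Our first construction starts from Ma\~n\'e's Lagrangian of a vector field. Let $X(x,t)$ be a smooth vector field on $M$, of period $1$ in $t$, with time-one map $g$. Let $K$ be a compact hyperbolic set of $g$ such that $g|_K$ is chain transitive. For a $g$-invariant set $Y$, write $\hat Y\subset M\times\Sone$ for the union of the trajectories of $X$ through $Y\times\{0\}$.

Call a smooth function $V\ge0$ on $M\times\Sone$ \emph{admissible} if its zero set is $\hat K$ and all its derivatives vanish there. Put
\[
L_V(x,v,t)=\tfrac12\|v-X(x,t)\|^2_x+V(x,t).
\]
The Hamiltonian $H=\frac12\|\xi\|_x^2+\langle\xi,X\rangle-V$ satisfies $|\partial_tH|\le C(1+|H|)$, so (H1)--(H4) hold. The critical value is $0$, because $L_V\ge0$ and $L_V$ vanishes along the trajectories in $\hat K$.

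In this family, local maximality is exactly the condition under which there is a rate.

\begin{theorem}\label{thE}
For every admissible $V$, the Aubry set of $L_V$ is $K\times\{0\}$, and it is hyperbolic.
\begin{itemize}
\item[(1)] If $K$ is locally maximal, then $\cE_n$ decays exponentially for every admissible $V$.
\item[(2)] If $K$ is not locally maximal, then for every positive sequence $r_n\to0$ there is an admissible $V$ such that $u\equiv0$ gives $\|U^u_n-\bar u\|_\infty\ge r_n$ for all large $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $w=0$ is a subsolution, $L_V$ vanishes along Aubry curves. Hence $\Lambda\subset K\times\{0\}$. Conversely, each $a\in K$ lies on a periodic $\delta$-pseudo-orbit in $K$. After erasing nearly closed loops, and replacing $\delta$ by a fixed multiple of itself, we may assume that the period is $O(\delta^{-m})$. By (K2), applied to $g$, there is a periodic orbit within $C\delta$ of it. Since $V\le Cd(\cdot,\hat K)^{m+1}$, this orbit has action $O(\delta)$. Letting $\delta\to0$ gives $\Phi(a,a)=0$.

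Along $K\times\{0\}$, the derivative $D\varphi$ is the same as for $V=0$. It preserves the tangent bundle of the zero section, where it acts as $Dg$. On the quotient it acts as the inverse transpose of $Dg$. Both actions are hyperbolic, so $\Lambda$ is hyperbolic.

(1) A full orbit of $\varphi$ near $\Lambda$ is close to a pseudo-orbit in $K$, and hence, by (K2), to an orbit in $\Lambda$. By (K1) the two orbits coincide. So $\Lambda$ is locally maximal, and Theorem \ref{thA} applies.

(2) We first find periodic orbits $P_j$ of $g$, disjoint from $K$, which lie in smaller and smaller neighborhoods of $K$. For each small $\delta$ there is $y\notin K$ whose full orbit stays within $\delta$ of $K$. Close the segment $g^{-k}y,\dots,g^ky$ by a $\delta$-pseudo-orbit in $K$, and shadow the result by a periodic orbit. Since $g$ is expansive on the orbits that stay near $K$, the time-zero points of these periodic orbits tend to $y$ as $k\to\infty$. So for large $k$ the periodic orbit is disjoint from $K$, and it lies within $C\delta$ of $K$.

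We may take the $P_j$ distinct. The set $Y=\hat K\cup\bigcup_j\hat P_j$ is closed, and each $\hat P_j$ is isolated in it. Choose a smooth $V_0\ge0$ whose zero set is $Y$ and whose derivatives all vanish on $Y$. Choose $d_j>0$ so that the closed $2d_j$-neighborhood of $\hat P_j$ meets $Y$ only in $\hat P_j$. On the shell $d_j\le d(\cdot,\hat P_j)\le2d_j$ the function $V_0$ has a positive minimum. So on this shell
\[
\tfrac12\|v-X\|_x^2+V_0\ge c_j(1+\|v\|_x)
\]
for some $c_j>0$. Thus, for any $V\ge V_0$, every curve from $\hat K$ to $\hat P_j$ has action at least $b_j:=c_jd_j$.

Choose $n_1<n_2<\cdots$ such that $r_n\le b_j/2$ for $n\ge n_j$. Let $0\le\chi_j\le1$ be smooth, equal to $1$ on $\hat P_j$, and supported in the $d_j$-neighborhood of $\hat P_j$. Put
\[
V=V_0+\sum_j\ep_j\chi_j,\qquad\ep_j=\min\Big\{\frac{b_j}{2n_{j+1}},\ \frac{2^{-j}}{\|\chi_j\|_{C^j}}\Big\}.
\]
The series converges in $C^\infty$, and $V$ is admissible.

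Let $u\equiv0$ and $x_j\in P_j$. Following $\hat P_j$ for time $n$ gives $U^u_n(x_j,0)\le n\ep_j$. On the other hand, $h\ge0$, so (P2) gives
\[
\bar u(x_j,0)=\min_yh(y,x_j)\ge\min_{a\in K}h(a,x_j)\ge b_j .
\]
For $n_j\le n<n_{j+1}$ we conclude that $\|U^u_n-\bar u\|_\infty\ge b_j-n\ep_j\ge b_j/2\ge r_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
Since $\dim M\ge2$, we can choose $X$, supported in a ball, so that $g$ has a hyperbolic fixed point with a transverse homoclinic point. Let $K$ consist of the fixed point and this homoclinic orbit. Then $K$ is hyperbolic and chain transitive. By the Birkhoff-Smale theorem, every neighborhood of $K$ contains other periodic orbits, so $K$ is not locally maximal. Its only invariant probability measure is carried by the fixed point, which is therefore the Mather set. Now apply Theorem \ref{thE}(2).
\end{proof}

The last example shows that the sum of reciprocals in Theorem \ref{thA} cannot be avoided.

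\begin{example}\label{ex}
Let $\mu_1,\dots,\mu_N>0$ and $x<p_1<\dots<p_N<y<x+1$. On $\Sone$, take $L=\frac12v^2+V$, where $V\ge0$ is independent of time, vanishes exactly at the $p_i$, and has $V''(p_i)=\mu_i^2$. Choose $V$ so large on $(y,x+1)$ that
\[
\int_y^{x+1}\sqrt{2V}>1+\int_x^y\sqrt{2V}.
\]
The static classes are the $N$ hyperbolic fixed points $(p_i,0)$, with exponents $\mu_i$, and $h(x,y)=\int_x^y\sqrt{2V}$.

A curve from $x$ to $y$ that crosses $[y,x+1]$ has action at least $h(x,y)+1$. Any other curve from $x$ to $y$ crosses $[x,y]$. For $0<\ep<1$ we have $L\ge|v|\sqrt{2(V+\ep)}-\ep$ and
\[
\frac{d}{d\ep}\int_x^y\sqrt{2(V+\ep)}=\int_x^y\frac{1}{\sqrt{2(V+\ep)}}=\frac1{\rho_*}\log\frac1\ep+O(1).
\]
So such a curve, if it has duration $k$, has action at least
\[
h(x,y)+\ep\Big(\frac1{\rho_*}\log\frac1\ep-C-k\Big).
\]
Taking $\ep=e^{-\rho_*(k+C+1)}$ gives
\[
A_k(x,y)-h(x,y)\ge ce^{-\rho_*k},\qquad\cF_n(x,y)-h(x,y)\ge ce^{-2\rho_*n}.
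\]
Thus the exponent $2\rho_*$ in the one-sided estimate of Theorem \ref{thA} and the exponent $\rho_*$ in Remark \ref{rem} are optimal, for all $N$ and all $\mu_1,\dots,\mu_N$. Also, no exponent for $\cE_n$ that depends only on the $\mu_i$ can exceed $2\rho_*$.
\end{example}

\end{document}
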